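# COMPLETE POSITIVITY AND SPECTRAL CONSTANTS FOR THE DOUBLE-LAYER CLASSES ON THE ANNULUS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury and Tsikalas characterized the operators whose double-layer potential map over an annulus is completely contractive, and asked whether contractivity defines a larger class. We answer this for all values of the parameters: it does, unless both classes are empty or consist of the unitaries. We also find the sharp asymptotics of the scalar and complete spectral constants on thin annuli, and show that they differ for the two classes. In particular, the constant of the numerical annulus, known to be at most $4$, is $2+(2+o(1))(8\log R)^{1/4}$ as $R\to1$ and tends to $4$ as $R\to\infty$.

## 1. INTRODUCTION

An operator $T\in\mathcal B(H)$ lies in the Sz.-Nagy–Foiaş class $\mathcal C_\rho$ if $T^n=\rho P_HU^n|_H$, $n\ge1$, for some unitary $U$ on a larger space. Langer's class $\mathcal C_A$, for an operator $A>0$, is defined by $T^n=A^{1/2}P_HU^nA^{1/2}$ instead [11].

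Fix $R>1$ and $c>-2$, and put $A_R=\{1/R<|z|<R\}$ and $\rho=2+c$. For $\sigma(T)\subset A_R$, Jury and Tsikalas [6] consider the map
$$S_{R,c}:\ f=\sum_{n\in\mathbb Z}a_nz^n\longmapsto \frac1{2+c}\big[f(T)+(C\bar f)(T)^*+ca_0\big]$$
on the annulus algebra, where $C\bar f$ is the Cauchy transform of $\bar f$. They write $T\in\mathbb{DLA}_R(c)$ if it is contractive and $T\in\mathbb{CDLA}_R(c)$ if it is completely contractive. By their main theorem, the latter happens exactly when
$$T/R\in\mathcal C_{2+c-A}\quad\text{and}\quad T^{-1}/R\in\mathcal C_A\quad\text{for some } 0<A<2+c .$$
Whether contractivity is enough for this splitting is Question 4.7 of [6]. To state the answer, set
$$c_0=-2\,\frac{R-1}{R+1},\qquad c_1=-\frac{R^2-1}{R^2+1},\qquad\text{so that } c_0<c_1<0 .$$

**Theorem 1.1.** *If $c>c_0$, then $\mathbb{DLA}_R(c)\setminus\mathbb{CDLA}_R(c)$ contains a matrix of order at most $6$. If $c=c_0$, both classes consist of the unitary operators. If $c<c_0$, both are empty.*

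Contractivity does give a splitting once the parameter is increased. The next result identifies the necessary increase.

**Theorem 1.2.** *We always have $\mathbb{DLA}_R(c)\subset\mathbb{CDLA}_R(2c+2)$. If $c\ge c_1$ and $-2<c'<2c-c_0$, then $\mathbb{DLA}_R(c)\not\subset\mathbb{CDLA}_R(c')$. Hence, for $c>-1$, the value $2c+2$ is the least one that works for all $R$.*

We turn to spectral estimates. For a class $\mathcal K$, let $K(\mathcal K)$ be the least $K$ such that $\overline{A_R}$ is $K$-spectral for all its members, and let $K_{cb}(\mathcal K)$ be the complete analogue. As in [6], $\mathcal C_{s,t}(R)$ is defined by $T/R\in\mathcal C_s$ and $T^{-1}/R\in\mathcal C_t$. Thus
$$\mathcal C_{\rho/2,\rho/2}(R)\subset\mathbb{CDLA}_R(c)\subset\mathbb{DLA}_R(c).$$
The smallest class is the quantum annulus when $c=0$. When $c=2$, it is the numerical annulus $\mathbb{NA}_R=\{w(T),w(T^{-1})\le R\}$.

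Theorem 5.3 of [6] bounds $K(\mathbb{DLA}_R(c))$ and $K_{cb}(\mathbb{CDLA}_R(c))$ by $\rho/2+\sqrt{\rho^2/4+1+|c|}$. The solutions of Crouzeix's conjecture by Jin [5] and Lorist–Schwenninger [7] have since given the scalar constant $2$ for the quantum annulus, matching Tsikalas's lower bound [10]. Putinar and Tsikalas [9], building on [8], obtained the complete constant $2$. For $c>0$, the method of [7] gives the scalar bound $2+c$. In particular, Crouzeix and Greenbaum [3, Theorem 1 and §4.3] prove $K(\mathbb{NA}_R)\le4$; see also [2]. We show that the bound $2+c$ is optimal for thick annuli but far from optimal for thin ones.

**Theorem 1.3.** *Fix $c>0$. The following hold both for $K$ and for $K_{cb}$.*

(i) *As $\varepsilon=\log R\to0$, the constants of $\mathcal C_{\rho/2,\rho/2}(R)$ and $\mathbb{CDLA}_R(c)$ are*
$$2+2(c^3\varepsilon)^{1/4}+O(\varepsilon^{3/10}),$$
*while the constant of $\mathbb{DLA}_R(c)$ is*
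$$2+2(2c^3\varepsilon)^{1/4}+O(\varepsilon^{3/10}).$$

(ii) *As $R\to\infty$, the constants of $\mathcal C_{\rho/2,\rho/2}(R)$ and $\mathbb{CDLA}_R(c)$ tend to $2+c$.*

Part (i) gives a complete estimate on $\mathbb{DLA}_R(c)$, although no complete contractivity is assumed there. The exponent $1/4$ first appeared in a theorem of Badea and Crouzeix [1] on the distance from members of $\mathbb{NA}_R$ to the unitaries. We do not determine the exact constants for fixed $R$; see Question 4.5.

Section 2 collects preliminaries. Theorems 1.1 and 1.2 are proved in Section 3, and Theorem 1.3 in Section 4.

## 2. PRELIMINARIES

### 2.1. Membership conditions

All classes are taken with $\sigma(T)\subset A_R$. Our upper bounds extend to spectra in $\overline{A_R}$ on applying them with $R'>R$ and letting $R'\downarrow R$. We write
$$r=1/R,\quad q=r^2,\quad Z=rT,\quad W=rT^{-1},\quad P[x]=\langle Px,x\rangle,\quad S_Z(\zeta)=2\Re\sum_{n\ge1}\zeta^nZ^n .$$
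By [6, Section 3 and Theorem 1.2], $T\in\mathbb{DLA}_R(c)$ if and only if
$$\rho+S_Z(\zeta)+S_W(\omega)\ge0\qquad(\zeta,\omega\in\mathbb T),\tag{2.1}$$
and $T\in\mathbb{CDLA}_R(c)$ if and only if some $0\le A\le\rho$ satisfies
$$\rho-A+S_Z(\zeta)\ge0,\qquad A+S_W(\omega)\ge0\qquad(\zeta,\omega\in\mathbb T).\tag{2.2}$$
Averaging (2.1) in one variable gives $Z,W\in\mathcal C_\rho$. This proves the inclusion in Theorem 1.2. It also gives $\|T^k\|\le\rho R^{|k|}$ for $k\neq0$.

The left side of (2.1) is $2\Re h(T)$, where
$$h(\lambda)=\frac\rho2+u_\zeta(\lambda)+u_\omega(1/\lambda),\qquad u_\zeta(\lambda)=\frac{\zeta\lambda}{R-\zeta\lambda}.$$
The function
$$m(\lambda)=\min_{\zeta,\omega}2\Re h(\lambda)=\rho-\frac{2|\lambda|}{R+|\lambda|}-\frac2{R|\lambda|+1}$$
is strictly decreasing in $|\lambda|+|\lambda|^{-1}$. It equals $c-c_0$ on $\mathbb T$ and $c-c_1$ on $\partial A_R$.

If $G>0$ and $T=G^{-1/2}\operatorname{diag}(\lambda_i)G^{1/2}$, then for every analytic $f$,
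$$G^{1/2}\big(2\Re f(T)\big)G^{1/2}=\big[(f(\lambda_i)+\overline{f(\lambda_j)})G_{ij}\big].\tag{2.3}$$

### 2.2. Moment estimates

The next two lemmata are the two steps of the method of [8] and [9], in the form we need. Here $X,Y:\mathbb C^d\to H$ are linear and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Put
$$[Y,X]^2=\sum_{n\in\mathbb Z}\frac{\|Y^*T^nX\|_2^2}{R^{2n}+R^{-2n}} .$$

**Lemma 2.1.** *If $[Y,X]^2\le K^2[X,X][Y,Y]$ for all $d,X,Y$, then $\overline{A_R}$ is a complete $K$-spectral set for $T$.*

*Proof.* Let $F$ be $M_d$-valued with $\sup\|F\|\le1$, and let $\kappa=\|F(T)\|$. Suppose that unit vectors $x,y\in H^d$ satisfy $F(T)x=\kappa y$ and $F(T)^*y=\kappa x$, and let $X,Y$ have their components as columns.

Then $[Y,X]$ is the norm of the functional $G\mapsto\langle G(T)x,y\rangle$ on the Hardy space with $\|G\|^2=\sum(R^{2n}+R^{-2n})\|G_n\|_2^2$. Both $G\mapsto FG$ and $G\mapsto GF$ are contractions on this space. Hence $\kappa[X,X]\le[Y,X]$ and $\kappa[Y,Y]\le[Y,X]$, so $\kappa\le K$.

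Approximate singular vectors suffice in general, because $G\mapsto G(T)$ is bounded and $[X,X]^2,[Y,Y]^2\ge1/(2d)$. ∎

**Lemma 2.2.** *Let $P>0$, $Z^*PZ\le P$ and $\sigma(Z)\subset\mathbb D$. Put*
$$N(X)^2=\|X^*PX\|_2^2+2\sum_{n\ge1}\|X^*PZ^nX\|_2^2 .$$
*Then $\sum_{n\ge0}\|Y^*PZ^nX\|_2^2\le N(X)N(Y)$.*

*Proof.* The Poisson kernel $\Pi(\zeta)=P+2\Re\sum_{n\ge1}\zeta^nPZ^n$ is positive. Therefore $\|Y^*\Pi X\|_2^2\le\|X^*\Pi X\|_2\|Y^*\Pi Y\|_2$. Integrate over $\mathbb T$, and use Cauchy–Schwarz and Parseval. ∎

## 3. THE INCLUSION $\mathbb{CDLA}_R(c)\subset\mathbb{DLA}_R(c)$

### 3.1. The range $c\le c_0$

Let $T\in\mathbb{DLA}_R(c_0)$ and put $Y=2+\zeta T+(\zeta T)^{-1}$. For $\omega=\bar\zeta$,
$$h(T)=\frac{1-r}{1+r}\,rY\big((1+r)^2-rY\big)^{-1}.$$
Thus (2.1) gives $(1+r)^2\Re Y\ge rY^*Y\ge0$ for all $\zeta$.

As in [1], consider $M=(T+T^{*-1})/2$. We have just shown that $w(M)\le1$. Also $|M|=(|T|+|T|^{-1})/2\ge1$, so $\|M^{-1}\|\le1$. Stampfli's theorem (see [1]) says that $w(M),w(M^{-1})\le1$ forces $M$ to be unitary. Hence $|T|=1$ and $T$ is unitary.

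Conversely, a unitary satisfies (2.2) for $c=c_0$, with $A=2/(R+1)$. For $c<c_0$ it violates (2.1), since $m<0$ on $\mathbb T$. This proves the last two assertions of Theorem 1.1.

### 3.2. The range $c\ge c_1$

Put $\mu=c-c_0>0$. Fix $n\ge2$ and $0<t<(1+n^{-1/2})^{-1}$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$ and $e_{n+1},\dots,e_{2n}$ the Fourier basis. Then $|\langle e_i,e_j\rangle|\le n^{-1/2}$ for $i\ne j$.

Choose distinct small real numbers $\phi_j$, and then a small $\delta>0$. Define
$$\lambda_j=-R(1-\delta)e^{-i\phi_j}\quad(j\le n),\qquad \lambda_j^{-1}=-R(1-\delta)e^{-i\phi_j}\quad(j>n).$$
Let $T$ be as in (2.3), with eigenvalues $1$ (repeated $n$ times), $\lambda_1,\dots,\lambda_{2n}$, and with
$$G=\begin{pmatrix}I_n&B\\B^*&I_{2n}\end{pmatrix},\qquad B=\gamma\,(e_1\ \cdots\ e_{2n}),\qquad\gamma^2=2t\mu\delta .$$

**Lemma 3.1.** *If the $\phi_j$, and then $\delta$, are small enough, then $T\in\mathbb{DLA}_R(c)$.*

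*Proof.* Since $m>0$ on $A_R$, a Schur complement turns (2.1) into
$$\sum_j\kappa_je_je_j^*\le I,\qquad \kappa_j=\frac{\gamma^2|h(1)+\overline{h(\lambda_j)}|^2}{2\Re h(1)\cdot2\Re h(\lambda_j)} .\tag{3.1}$$
Consider a sequence along which $\delta\to0$ and $(\zeta,\omega)\to(\zeta_*,\omega_*)$. For $j\le n$ and $z=r\zeta\lambda_j$, we have $h(\lambda_j)=(1-z)^{-1}+O(1)$ and
$$2\Re h(\lambda_j)=\frac{1-|z|^2}{|1-z|^2}+b,\qquad b=\rho-1+2\Re u_\omega(1/\lambda_j)\ge c-c_1-\frac{2q\delta}{(1+q)^2}-O(\delta^2).$$
If $\zeta_*=-e^{i\phi_j}$, then $z\to1$, and $2\Re h(1)\ge\mu$ gives $\limsup\kappa_j\le t$. Otherwise $\kappa_j\to0$, unless $b\to0$. The latter requires $c=c_1$ and $\omega_*=e^{-i\phi_j}$.

In that exceptional case,
$$\limsup\kappa_j\le\frac{t\mu\,|1-z|^2\,|h(1)+\overline{h(\lambda_j)}|^2}{2\Re h(1)\,\big(1-q|1-z|^2/(1+q)^2\big)},\tag{3.2}$$
with the right side evaluated at the limit. It extends to a continuous function of $(\phi_j,\zeta_*)$. To evaluate it at $\phi_j=0$, write
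$$\zeta_*=\frac{1-i\sigma}{1+i\sigma},\qquad k=\frac{1+r}{1-r},\qquad a=\frac{1-q}{1+q}=\frac{2k}{1+k^2}.$$
Then $\mu=a/k^2$, $2h(\lambda_j)=i\sigma$ and $2h(1)=k-a+(k+i\sigma)/(1+ik\sigma)$. The right side of (3.2) becomes
$$t\,\frac{a(k^2+\sigma^2)}{ak^2+k\big(1+k(k-a)\big)\sigma^2}\le t,$$
since $a<1<k$. So we may fix $t<t'<(1+n^{-1/2})^{-1}$ and take the $\phi_j$ so small that $\limsup\kappa_j\le t'$ in every case.

For $j>n$ the same holds with $\zeta$ and $\omega$ exchanged. Each index therefore has one exceptional value of $\zeta_*$ and one of $\omega_*$, and different indices have different values. Consequently at most two of the $\kappa_j$ fail to tend to $0$. The norm of the sum in (3.1) then has upper limit at most $t'(1+n^{-1/2})<1$. Compactness of $\mathbb T^2$ finishes the proof. ∎

*Proof of Theorem 1.2, and of Theorem 1.1 for $c\ge c_1$.* Suppose these matrices satisfy (2.2) with $\rho'=2+c'$ in place of $\rho$. For $j\le n$, take $\zeta=-e^{i\phi_j}$, so that $u_\zeta(\lambda_j)=\delta^{-1}-1$.

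Conjugate the first inequality in (2.2) by $G^{1/2}$. Test it on the vector with first block $e_j$, entry $-\gamma/2$ in the position of $\lambda_j$, and zeros elsewhere. Since $G\to I$ and $0\le A\le\rho'$, formula (2.3) gives
$$(\rho'-A)[e_j]\ge\frac{\gamma^2}{2\delta}-2\Re u_\zeta(1)-o(1)=t\mu+\frac2{R+1}-o(1),$$
where $o(1)$ is small with the $\phi_j$ and $\delta$. The same lower bound holds for $A[e_j]$ when $j>n$.

Average over each of the two bases and add. The two traces of $A$ cancel, leaving
$$c'-c_0\ge2t(c-c_0)-o(1).$$
For large $n$ we may take $t$ close to $1$, which proves Theorem 1.2. For $n=2$ we may take $t>1/2$, which excludes $c'=c$ with a matrix of order $6$. ∎

### 3.3. The range $c_0<c<c_1$

Now the spectrum cannot approach $\partial A_R$. We construct instead a $3\times3$ matrix for which (2.1) is singular at two points that impose incompatible conditions on $A$.

Let $s\in(1,R)$ satisfy $m(s)=0$, and put $x=rs$, $y=r/s$. Define
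$$g_x(\tau)=\Re\frac{-xe^{i\tau}}{1+xe^{i\tau}}+\frac x{1+x}=\frac{x(1-x)(1-\cos\tau)}{(1+x)|1+xe^{i\tau}|^2}.$$
As $0<y<x<1$, the ratio $g_x/g_y$ is not constant. Fix $\tau\in(0,2\pi)$ with $g_x(\tau)\ne g_y(\tau)$. In (2.3), take
$$\lambda_1=s_1,\qquad\lambda_2=e^{i\tau}/s_2,\qquad 1/s<|\lambda_3|<s,\qquad G=\begin{pmatrix}1&0&\gamma\\0&1&\gamma\\\gamma&\gamma&1\end{pmatrix}.$$

For $\gamma=0$ and $s_1=s_2=s$, the matrix (2.3) with $f=h$ is positive semidefinite. It is singular only when $(\zeta,\omega)$ is $p=(-1,-1)$ or $p'=(-e^{-i\tau},-e^{i\tau})$. Near each of these points its least eigenvalue is simple and has a nondegenerate minimum.

The two minimum values depend analytically on $(\gamma,s_1,s_2)$, and equal $m(s_1)$ and $m(s_2)$ when $\gamma=0$. Since $m'(s)\ne0$, the implicit function theorem provides $s_1(\gamma),s_2(\gamma)$ for which both vanish. The resulting $T$ lies in $\mathbb{DLA}_R(c)$ for small $\gamma$. Conjugation by $\operatorname{diag}(1,1,-1)$ shows that $s_1,s_2$ and the two minimum points are even in $\gamma$, so they move by $O(\gamma^2)$.

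Let $h_i,u_i$ and $h_i',u_i'$ be the values of $h(\lambda_i),u_\zeta(\lambda_i)$ at $p$ and $p'$ when $\gamma=0$. Then $h_1=h_2'=0$. With $\xi=h_3/(2\Re h_3)$ and $\xi'=h_3'/(2\Re h_3')$, the null vectors at the two minimum points are
$$v=\Big(1,\ \gamma^2\frac{(h_2+\bar h_3)\xi}{2\Re h_2},\ -\gamma\xi\Big)+O(\gamma^3),\qquad v'=\Big(\gamma^2\frac{(h_1'+\bar h_3')\xi'}{2\Re h_1'},\ 1,\ -\gamma\xi'\Big)+O(\gamma^3).$$

Suppose (2.2) holds. Let $U,U'$ be the matrices (2.3) for $f=u_\zeta$ at the two minimum points, and let $D=G^{1/2}(\rho-A)G^{1/2}$. A null vector of a sum of positive matrices is annihilated by each summand. So $(D+U)v=(D+U')v'=0$, whence
$$v'^*(U-U')v=0.\tag{3.3}$$
Put $\delta_i=u_i-u_i'$, $\theta=\Re\delta_2/\Re h_2$ and $\theta'=-\Re\delta_1/\Re h_1'$. The left side of (3.3) is $\gamma^2\Phi(\lambda_3)+O(\gamma^3)$, where
$$\Phi=\theta(h_2+\bar h_3)\xi-\theta'(\bar h_1'+h_3')\bar\xi'-(\delta_2+\bar\delta_3)\xi-(\delta_3+\bar\delta_1)\bar\xi'+2(\Re\delta_3)\,\xi\bar\xi' .$$

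This formula defines a rational function of $\Re\lambda_3$ and $\Im\lambda_3$ on the whole plane. As $\lambda_3\to\infty$, we have $h_3,h_3'\to c/2\ne0$, $\xi,\xi'\to1/2$ and $\delta_3\to0$. Therefore
$$\Re\Phi\longrightarrow\frac c4(\theta-\theta')=\frac c4\cdot\frac{g_y(\tau)-g_x(\tau)}{g_y(\tau)+g_x(\tau)}\ne0 .$$
So $\Phi$ cannot vanish on the whole open set $1/s<|\lambda_3|<s$. Choose $\lambda_3$ there with $\Phi(\lambda_3)\neq0$. Then (3.3) fails for small $\gamma\ne0$, and $T\notin\mathbb{CDLA}_R(c)$. This completes the proof of Theorem 1.1. ∎

## 4. $K$-SPECTRAL ESTIMATES

Fix $c>0$. Except in §4.4, $\varepsilon=\log R$ is small and all constants depend only on $c$. Put $\nu=2$ when treating $\mathbb{DLA}_R(c)$ and $\nu=1$ for the two smaller classes, and set
$$\lambda=2\sqrt{\varepsilon/(\nu c)},\qquad\eta=(\nu c^3\varepsilon)^{1/4}.$$

### 4.1. Averaging the inner product

Let $(\gamma_k)_{k\in\mathbb Z}$ be the probability sequence proportional to $e^{-\lambda|k|}$. For $T$ in the class under consideration, define
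$$\mathcal M(X)=\sum_k\gamma_kT^{*k}XT^k,\qquad B=\mathcal M(I).$$
Since $\|T^k\|\le\rho e^{\varepsilon|k|}$, we have $\|\mathcal M\|\le C$.

**Lemma 4.1.** (a) *There is $P\ge0$ with $(B-P)^2\le C(P-Z^*PZ)\le C^2\varepsilon$. The same holds for $W$, with another $P$.*

(b) *If $\|v\|=1$ and $\beta_k=\|T^kv\|^2$, then $\sum_k\gamma_k\,|\beta_k-B[v]|=O(\sqrt\varepsilon)$.*

*Proof.* We first build a storage function, as in the Kalman–Yakubovich–Popov lemma. Write $Z^n=V^*U^nV$ for $n\ge1$, with $U$ unitary and $V^*V=\rho$. Let $\Pi$ be the projection onto the closed span of the spaces $U^{-n}VH$, $n\ge1$. Put $J=\Pi VZ^{-1}$ and $P_0=J^*J$, so that $\|P_0\|\le C$.

Pairing with the spanning vectors shows that $\Pi(Vu+UJx)=JZ(x+u)$ and $\langle UJx,Vu\rangle=\langle x,u\rangle$. Hence
$$P_0[Z(x+u)]\le\rho\|u\|^2+2\Re\langle x,u\rangle+P_0[x].$$
Optimizing in $u$ gives $(I-Z^*P_0Z)^2\le\rho E$, where $E=P_0-Z^*P_0Z$. As $E$ is positive and bounded,
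$$(I-P_0)^2\le CE.\tag{4.1}$$
Let $Q_0$ and $E'$ be the corresponding operators for $W$. Then
$$E+T^*E'T=(P_0-Q_0)-T^*(P_0-Q_0)T+O(\varepsilon).$$
Apply $\mathcal M$ and evaluate at a unit vector $v$. Use $|\gamma_k-\gamma_{k-1}|\le C\sqrt\varepsilon\,\gamma_k$, (4.1), its analogue for $Q_0$, and Cauchy–Schwarz. For $e=\mathcal M(E+E')[v]$ this yields $e\le C\sqrt{\varepsilon e}+C\varepsilon$. Thus $\mathcal M(E+E')\le C\varepsilon$.

Put $P=\mathcal M(P_0)$. Then $P-Z^*PZ=\mathcal M(E)$, and (4.1) gives $|\langle(B-P)x,u\rangle|\le C\,\mathcal M(E)[x]^{1/2}\|u\|$. The same argument applies to $W$. This proves (a).

For (b), let $p_k=P_0[T^kv]$. By (4.1), $\sum\gamma_k|\beta_k-p_k|=O(\sqrt\varepsilon)$. Moreover $|p_k-p_{k+1}|\le E[T^kv]+C\varepsilon\beta_{k+1}$, so
$$\sum\gamma_k|p_k-p_0|\le\frac C\lambda\sum\gamma_k|p_k-p_{k+1}|=O(\sqrt\varepsilon).$$
Since $B[v]=\sum\gamma_k\beta_k$, part (b) follows. ∎

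The next lemma is where the two classes behave differently.

**Lemma 4.2.** $\|B-I\|\le\eta+O(\sqrt\varepsilon)$.

*Proof.* Let $v$ and $\beta_k$ be as above, and let $\sigma=\pm2\eta/c$. Let $\pi$ be the probability sequence on the nonzero even integers proportional to $e^{-\lambda|k|}$. Put $g_k=-\lambda\operatorname{sgn}(k)e^{-\lambda|k|}$ and
$$u=\sigma(\delta_0-\pi)+f,\qquad f_k=\begin{cases}g_k,&\nu=1,\\(1-(-1)^k)g_k,&\nu=2.\end{cases}$$
Define
$$x_k=\sum_{j<k}r^{k-j}u_j,\qquad s_k=x_k+u_k,\qquad \alpha_k=\rho u_k^2+2u_kx_k+2u_{-k}x_{-k}.$$
We claim that
$$\sum_k\alpha_k\beta_k\ge-C\varepsilon^{3/4}.\tag{4.2}$$

If $\nu=1$, test the two inequalities (2.2) on $\sum u_k\zeta^kT^kv$ and $\sum u_{-k}\bar\omega^kT^kv$ respectively, integrate, and add. The terms containing $A$ cancel, up to an error of at most $\rho\sum|u_k^2-u_{-k}^2|\beta_k=O(|\sigma|\lambda)$.

If $\nu=2$, then $u_{-k}=(-1)^ku_k$. The two test vectors therefore coincide when $\omega=-\bar\zeta$, and (2.1) gives (4.2) with no error.

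The partial sums $m_k=\sum_{j\le k}u_j$ equal $e^{-\lambda|k|}(1+O(\varepsilon^{1/4}))$, and
$$s_k=m_k-(1-r)\sum_{j<k}r^{k-1-j}m_j .$$
The last term is $O(\sqrt\varepsilon)$ in $\ell^\infty$ and $O(1)$ in $\ell^2$. Hence $x_k=e^{-\lambda|k|}+O(\varepsilon^{1/4})$ and $\sum s_k^2=\lambda^{-1}(1+O(\varepsilon^{1/4}))$. As $f$ is odd,
$$\alpha_0=4\sigma(1+O(\varepsilon^{1/4})),\qquad|\alpha_k|\le C\varepsilon^{1/4}\gamma_k\quad(k\ne0).$$
Using $x_{k+1}=rs_k$, we also find
$$\sum\alpha_k=c\sum u_k^2+2(1-q)\sum s_k^2=c\sigma^2+c\nu\lambda+\frac{4\varepsilon}\lambda+O(\varepsilon^{3/4})=4|\sigma|\eta+O(\varepsilon^{3/4}).$$
By Lemma 4.1(b), inequality (4.2) becomes
$$\alpha_0(1-B[v])+4|\sigma|\eta\,B[v]\ge-C\varepsilon^{3/4}.$$
The two signs of $\sigma$ give $|1-B[v]|\le\eta+O(\sqrt\varepsilon)$. ∎

### 4.2. Upper bounds

**Lemma 4.3.** *Let $\sigma(T)\subset A_R$. Suppose some $P\ge0$ satisfies*
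$$(I-P)^2\le C(P-Z^*PZ)\le C^2\varepsilon,$$
*and that the same holds for $W$, with another $P$. Then $\overline{A_R}$ is a complete $(2+O(\varepsilon^{3/10}))$-spectral set for $T$.*

*Proof.* Use the notation of Lemma 2.2, and put $X'=(I-P^{-1})X$. Then
$$X^*PZ^nX=X^*Z^nX+e_n,\qquad e_n=X'^*PZ^nX .$$
We bound the errors $e_n$ in two ways.

Let $\hat Z=P^{1/2}ZP^{-1/2}$, with defect operators $D=(I-\hat Z^*\hat Z)^{1/2}$ and $D_*=(I-\hat Z\hat Z^*)^{1/2}$. By hypothesis and Douglas's lemma, $P^{1/2}-P^{-1/2}=\Gamma D$ with $\|\Gamma\|\le C$. The characteristic function $-\hat Z^*+\zeta D(I-\zeta\hat Z)^{-1}D_*$ is contractive [11], and
$$\Pi(\zeta)=P^{1/2}(I-\zeta\hat Z)^{-1}D_*^2(I-\bar\zeta\hat Z^*)^{-1}P^{1/2}.$$
It follows that $0\le X'^*\Pi(\zeta)X'\le CX^*X$ on $\mathbb T$. The mean of this function is $X'^*PX'\le C\varepsilon X^*X$. Thus $N(X')^2\le C\varepsilon\|X^*X\|_2^2$. Since $\|X^*X\|_2\le CN(X)$, Lemma 2.2 gives
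$$\sum_{n\ge0}\|e_n\|_2^2\le C\varepsilon^{1/2}N(X)^2.\tag{4.3}$$

Next, $\|X'^*PZ^nX'\|_2\le C\varepsilon\|X^*X\|_2$ for every $n$. Put $M=\varepsilon^{-4/5}$ and apply Lemma 2.2 to $(1-1/M)Z$. We obtain
$$\sum_{n\le M}\|e_n\|_2^2\le C\varepsilon\sqrt M\,N(X)^2=C\varepsilon^{3/5}N(X)^2.\tag{4.4}$$

Now use $\|a+e\|^2\le(1+t)\|a\|^2+(1+1/t)\|e\|^2$. Take $t=\varepsilon^{3/10}$ for $n\le M$, and $t=\tanh(2\varepsilon M)\asymp\varepsilon^{1/5}$ for $n>M$. In the second case $1+t\le2/(1+q^{2n})$. By (4.3) and (4.4), the errors contribute $O(\varepsilon^{3/10})N(X)^2$. Therefore
$$N(X)^2\le(1+C\varepsilon^{3/10})\Big(\|X^*X\|_2^2+4\sum_{n\ge1}\frac{\|X^*Z^nX\|_2^2}{1+q^{2n}}\Big).\tag{4.5}$$

The same proof bounds $N(P^{-1}Y)^2$ by the right side of (4.5) with $Y$ in place of $X$. The errors in that case are $-(P^{-1}Y)^*PZ^nY'$, where $Y'=(I-P^{-1})Y$. Lemma 2.2 also gives
$$\sum_{n\ge0}\|Y^*Z^nX\|_2^2\le N(X)N(P^{-1}Y).$$
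Add the corresponding estimate for $W$. The brackets in (4.5) for $Z$ and $W$ sum to $4[X,X]^2$, so Cauchy–Schwarz yields
$$[Y,X]^2\le4(1+C\varepsilon^{3/10})[X,X][Y,Y].$$
Apply Lemma 2.1. ∎

By Lemmata 4.1(a) and 4.2, the operator $B^{1/2}TB^{-1/2}$ satisfies the hypothesis of Lemma 4.3, and $\|B^{1/2}\|\|B^{-1/2}\|\le1+\eta+O(\sqrt\varepsilon)$. Hence
$$K_{cb}\le2+2\eta+O(\varepsilon^{3/10}).$$
This is the upper bound in Theorem 1.3(i).

### 4.3. Weighted shifts

We modify the shifts of [10]. For integers $L\ge0$ and $N>2L$, let $b_k=R^{2d_k}$ be the $2N$-periodic sequence with
$$d_k=\min\{\max(|k|-L,0),\,N-2L\}\qquad(|k|\le N).$$
Obtain $\beta_k$ from $b_k$ by multiplying by $a_->0$ when $k\equiv0$ and by $a_+>0$ when $k\equiv N\pmod{2N}$.

Let $Te_k=e_{k+1}$, where the $e_k$ are orthogonal and $\|e_k\|^2=\beta_k$. Then $\sigma(T)=\mathbb T$, and $T$ is unitarily equivalent to $T^{-1}$ and to every $\zeta T$. Applying $T^N+T^{-N}$ to long sums $\sum_je_{2Nj}$ shows that its norm is at least $2\sqrt{\beta_N/\beta_0}$. Consequently, if a class contains $T$ for all large $N$, then
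$$K\ge2R^{-2L}\sqrt{a_+/a_-}.\tag{4.6}$$

For $u=\sum u_ke_k$, put
$$x_k=\sum_{n\ge1}r^nu_{k-n},\quad y_k=\sum_{n\ge1}(r\omega)^nu_{k+n},\quad s_k=x_k+u_k,\quad t_k=y_k+u_k .$$
Then
$$\big(\tfrac\rho2+S_Z(1)\big)[u]=\sum\beta_k\big(\tfrac c2|u_k|^2+|s_k|^2-|x_k|^2\big),\tag{4.7}$$
and $(\rho/2+S_W(\omega))[u]$ is the same sum with $t,y$ in place of $s,x$. With $b$ in place of $\beta$, the sum (4.7) equals
$$\sum\big(\tfrac c2b_k|u_k|^2+(b_k-qb_{k+1})|s_k|^2\big),\tag{4.8}$$
in which all terms are nonnegative. We must absorb the change at each modified index into nearby terms of (4.8).

Take $M=\lfloor\varepsilon^{-2/3}\rfloor$, $L=M+1$ and $a_\pm=1\pm\eta'$, where $\eta'=(1-C'\varepsilon^{1/6})\eta$ and $C'$ is large. The sequence $b$ is constant within distance $L$ of each modified index. By translating and scaling, it suffices to treat the index $0$, with a change of either sign.

**The class $\mathcal C_{\rho/2,\rho/2}(R)$.** Here $c\lambda^2/2=2\varepsilon$ and $c\lambda=2\eta^2/c$. The available terms are $\frac c2|u_0|^2+\mathcal E_1$, where
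$$\mathcal E_1=\tfrac c2\sum_{0<|k|\le M}|u_k|^2+(1-q)\sum_{|k|\le M}|s_k|^2 .$$
We have
$$\lambda\big||s_k|^2-|x_k|^2\big|\le(1+\lambda)|u_k|^2+\lambda^2|s_k|^2.$$
Multiply by $1-|k|/M$ and sum by parts on each side of $0$. The cutoff, and the factor $r$ in $x_{k+1}=rs_k$, produce errors $O(\lambda/M+\lambda\varepsilon)\sum_{|k|\le M}|s_k|^2=O(\varepsilon^{1/6})\mathcal E_1$. Thus
$$\tfrac c2\lambda(|x_0|^2+|s_0|^2)\le(1+C\varepsilon^{1/6})\mathcal E_1.\tag{4.9}$$
The change in (4.7) is $\pm\eta'\big(\frac c2|u_0|^2+\Re\,\bar u_0(x_0+s_0)\big)$, and
$$\eta|u_0||x_0+s_0|\le\tfrac c2|u_0|^2+\tfrac c2\lambda(|x_0|^2+|s_0|^2).$$
So (4.7) is nonnegative for large $C'$, and $T\in\mathcal C_{\rho/2,\rho/2}(R)$.

**The class $\mathbb{DLA}_R(c)$.** Here $c\lambda^2=2\varepsilon$ and $c\lambda=\eta^2/c$. The larger value of $\eta$ is admissible because $s$ and $t$ now come from the same $u$. The following lemma exploits this.

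**Lemma 4.4.** *There are Hermitian forms $V_\phi$ on $\mathbb C^2$, for $|\phi|\le\pi$, with coefficients $O(\lambda)$, such that*
$$V_\phi\big(x+u,e^{i\phi}(t-u)\big)-V_\phi(x,t)\le(1+C\lambda)\big(|u|^2+\lambda^2|x|^2+\lambda^2|t|^2\big),$$
$$V_\phi(x,t)+V_{-\phi}(x,t)\ge(1-2\lambda)\lambda|x+t|^2 .$$

*Proof.* For $|\phi|\le2\lambda$, take $V_\phi=\lambda|x+t|^2/2$.

For $2\lambda<\phi\le\pi$, put $a=\lambda/(2\sin(\phi/2))$, which is less than $1/\sqrt2$. By continuity, some $\theta\in[0,\pi/4]$ satisfies $\sin\theta=a\cos(2\theta-\phi/2)$. With $b=a\sin(2\theta-\phi/2)$, we have
$$(b-i\sin\theta)(e^{i\phi}-1)=\lambda e^{2i\theta}.\tag{4.10}$$
Define
$$V_\phi(x,t)=\lambda\cos\theta\,(|x|^2+|t|^2)+\lambda b|x+t|^2+2\lambda\sin\theta\,\Im(\bar xt),\qquad V_{-\phi}(x,t)=V_\phi(\bar x,\bar t).$$
Passing from $(x,t)$ to $(s,y)=(x+u,t-u)$ changes $V_\phi$ by
$$2\lambda\Re\,\bar u(e^{-i\theta}s-e^{i\theta}y)+O(\lambda)|u|^2\le(1+C\lambda)|u|^2+\lambda^2(|s|^2+|y|^2)-2\lambda^2\Re(e^{2i\theta}\bar sy).$$
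By (4.10), multiplying $y$ by $e^{i\phi}$ cancels the last term. This gives the first inequality.

Finally, $a\ge\sin\theta$ implies $b\ge\sin\theta\sin2\theta-\lambda$. Hence
$$\cos\theta+2b\ge\cos\theta\,(1+4\sin^2\theta)-2\lambda\ge1-2\lambda,$$
which gives the second inequality. ∎

The terms available for (2.1) are $c|u_0|^2+\mathcal E$, where
$$\mathcal E=c\sum_{0<|k|\le M}|u_k|^2+(1-q)\sum_{|k|\le M}(|s_k|^2+|t_k|^2).$$
Write $\bar\omega=e^{i\phi}$. Then
$$(x_{k+1},t_{k+1})=\big(r(x_k+u_k),\,Re^{i\phi}(t_k-u_k)\big),\qquad(s_{k-1},y_{k-1})=\big(R(s_k-u_k),\,re^{-i\phi}(y_k+u_k)\big).$$
Apply Lemma 4.4 to the first recursion for $k<0$ and to the second for $k>0$. Summing with the same cutoff as before gives
$$c\big(V_\phi(x_0,t_0)+V_{-\phi}(s_0,y_0)\big)\le(1+C\varepsilon^{1/6})\mathcal E .$$
As in (4.9), $\lambda(|x_0|^2+|t_0|^2)\le C\mathcal E$. Replacing $(s_0,y_0)$ by $(x_0,t_0)$ therefore costs $O(\sqrt\lambda)(|u_0|^2+\mathcal E)$. With $w=x_0+t_0$, it follows that
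$$2\eta|u_0||w|\le c|u_0|^2+c\lambda|w|^2\le(1+C\varepsilon^{1/6})(c|u_0|^2+\mathcal E).$$
The change to be absorbed is $\pm\eta'(c|u_0|^2+2\Re\,\bar u_0w)$. So $T\in\mathbb{DLA}_R(c)$ for large $C'$.

In both cases, (4.6) gives $K\ge2+2\eta-O(\varepsilon^{1/3})$. Together with §4.2, this proves Theorem 1.3(i). ∎

### 4.4. Thick annuli

*Proof of Theorem 1.3(ii).* Hartz and McCarthy [4] show that $\|\theta\|_{cb}\le\max\{1,\|\theta+\beta I\|_{cb}\}$ for every continuous unital homomorphism $\theta$ of an operator algebra and every bounded linear functional $\beta$. The formula for $C\overline{z^n}$ in [6, Section 4] gives
$$f(T)+(1+c)a_0=\rho S_{R,c}(f)-\sum_{n\ne0}a_nq^{|n|}(T^*)^{-n}.$$
The last sum defines a map of cb norm at most $2\rho q/(1-q)$. Hence
$$K_{cb}(\mathbb{CDLA}_R(c))\le(2+c)\frac{R^2+1}{R^2-1}.$$

For the lower bound, fix $1<g<\rho/2$ and take $L=0$, $a_\pm=g^{\pm1}$ in §4.3. Group the terms of (4.8) at the two kinds of modified index. We see that (4.7) is nonnegative provided both of the following forms are:
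$$\tfrac c{2g}|s-x|^2-(1-\tfrac1g)(|s|^2-|x|^2)+(R^4-1)|x|^2,$$
$$\tfrac{cg}2|s-x|^2+(g-1)(|s|^2-|x|^2)+(1-R^{-4})|s|^2 .$$
In the first, the coefficient of $|s|^2$ is $(\rho/2-g)/g>0$, and that of $|x|^2$ tends to infinity with $R$. In the second, the coefficient of $|s|^2$ is positive and the determinant tends to $g(\rho/2-g)>0$. Both forms are therefore positive for large $R$, and (4.6) gives $K(\mathcal C_{\rho/2,\rho/2}(R))\ge2g$. Let $g\uparrow\rho/2$. ∎

Theorem 1.3 leaves the intermediate values of $R$ open.

**Question 4.5.** What are the exact constants for fixed $R$ and $c>0$? In particular, is $K_{cb}(\mathbb{CDLA}_R(c))\le2+c$ for every $R>1$?

## REFERENCES

[1] C. Badea and M. Crouzeix, *Numerical radius and distance from unitary operators*, arXiv:1110.5036.

[2] M. Crouzeix, *Spectral estimates in the quantum and in the numerical annulus*, arXiv:2512.11813.

[3] M. Crouzeix and A. Greenbaum, *Update to: Spectral sets: numerical range and beyond*, arXiv:2609.22460.

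[4] M. Hartz and J. E. McCarthy, *From Clouâtre–Ostermann–Ransford to Okubo–Ando*, arXiv:2606.02922.

[5] S. Jin, *The numerical range is a 2-spectral set*, Preprints.org 202607.1919 (2026).

[6] M. T. Jury and G. Tsikalas, *Positivity conditions on the annulus via the double-layer potential kernel*, arXiv:2307.13387.

[7] E. Lorist and F. L. Schwenninger, *A solution to Crouzeix's conjecture*, arXiv:2608.03841.

[8] OpenAI, *A direct proof of the complete Crouzeix inequality*, preprint, 26 September 2026.

[9] M. Putinar and G. Tsikalas, *A general framework for universal bounds on the analytic functional calculus*, arXiv:2611.01503.

[10] G. Tsikalas, *A note on a spectral constant associated with an annulus*, Oper. Matrices 16 (2022), 95–99.

[11] B. Sz.-Nagy, C. Foiaş, H. Bercovici and L. Kérchy, *Harmonic Analysis of Operators on Hilbert Space*, 2nd ed., Springer, 2010.
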